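\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{PropositionB}{Proposition B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An explicit $c_0$ saturated Banach space with tight structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros and Petsoulas constructed a $c_0$ saturated Banach space with
separable dual, not embeddable into a space with an unconditional
basis, such that in each of its decompositions one summand embeds into
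$c_0$ and the other contains a copy of the whole space. We give a short
and self-contained proof of this theorem, and of the accompanying
description of the operators. Our norm is given by an explicit formula
involving only Euclidean norms on Schreier sets and a
Maurey--Rosenthal coding.
\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

The purpose of this paper is to give an elementary proof of the
following theorem of S.~A.~Argyros and G.~Petsoulas \cite{AP}.

\begin{TheoremA}
There is a separable Banach space $\X$ with the following properties.
\begin{enumerate}
\item[(i)] Every infinite dimensional subspace of $\X$ contains a copy
of $c_0$, and $\X$ does not embed into any space with an unconditional
basis.
\item[(ii)] $\X^*$ is separable.
\item[(iii)] A complemented subspace of $\X$ either contains a copy of
$\X$ (type I) or embeds into $c_0$ (type II).
\item[(iv)] In every decomposition $\X=Y\oplus Z$, one summand has
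type I and the other has type II. If the summand of type II is
isomorphic to $c_0$, then the other is isomorphic to $\X$. In
particular, $\X$ and $\X\oplus\X$ are not isomorphic.
\end{enumerate}
\end{TheoremA}

Related examples are the quasi-prime spaces of \cite{AR} and the
nonseparable $c_0$ saturated space of \cite{LAT}. The proof in
\cite{AP} adapts the theory of hereditarily indecomposable spaces. It
starts from a Tsirelson type norm, uses Ramsey's theorem to find
$\ell_1$ averages, and proceeds through rapidly increasing sequences,
the basic inequality and exact pairs. The embeddings into $c_0$ come
from a theorem of Kalton \cite{K}. We construct a different space, for
which none of these tools is needed.

Our norm has the form
\[
\|x\|=\sup_{l\ge0}\frac{1}{l!}\max\{M_l(x),N_l(x)\}.
\]
Here $M_l(x)$ is the largest Euclidean norm of a restriction of $x$ to
a Schreier set of order $l$. The conditional term $N_l(x)$ is the
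largest Euclidean norm of the coefficients of $x$ along a coded
sequence of vectors supported on such sets, and $N_l\le M_{l+1}$.

The proof rests on one observation. Taking $\ell_2$-normalized averages
of a block sequence moves its Euclidean mass up by one Schreier order,
at all orders at once. After several averagings the lowest order
carrying any mass is a large number $L$, and the coefficients $1/l!$
make all higher orders negligible in comparison with it. At order $L$
one can then argue as Maurey and Rosenthal did for the unit vectors.

Call a subspace of $\X$ \emph{small} if every $M_l$ tends to zero along
each of its weakly null sequences, and \emph{large} otherwise.
Theorem A follows quickly from the next statement.

\begin{PropositionB}
\begin{enumerate}
\item Small subspaces of $\X$ embed into $c_0$.
\item Every infinite dimensional subspace of $\X$ has an infinite
dimensional small subspace.
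\item The unit spheres of any two large subspaces of $\X$ are at
distance zero.
\end{enumerate}
\end{PropositionB}

The estimate behind part (3) also shows that our space has the operator
structure found in \cite{AP}.

\begin{TheoremC}
For every bounded operator $T:\X\to\X$ there is a scalar $\lambda$ such
that each subspace on which $T-\lambda\,\mathrm{Id}$ is an isomorphism
embeds into $c_0$.
\end{TheoremC}

Several ingredients are borrowed. The coding, and the near
orthogonality of flat vectors of very different sizes, are due to
Maurey and Rosenthal \cite{MR}. Our families are a variant of the
modified form \cite{ADKM} of the Schreier families \cite{AA}. Our
averages are $\ell_2$ versions of the repeated averages of \cite{AMT};
see \cite{ABR} for a coded construction in a $2$-convexified setting.
Testing an operator against functionals that annihilate a given
sequence is a method of \cite{GM} and \cite{AH}. Wang and Zhu
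\cite{WZ} recently combined it with $\ell_2$ averages and nearly
orthogonal sets to obtain a reflexive space with few operators. Their
sets come from Schlumprecht's space and an entropy argument, whereas
ours are explicit. From \cite{AP} we keep the idea of classifying
subspaces by compactness in a weaker norm, and the way Sobczyk's
theorem yields the two types.

Section 1 defines the space and Section 2 treats averages. Section 3
contains the main estimate. Proposition B and Theorem A are proved in
Section 4, and Theorem C in Section 5.

\medskip
We use the following conventions and classical facts.
\begin{enumerate}
\item[i.] Scalars are real and subspaces are closed. We write $(e_n)$
for the unit vectors of $c_{00}$, $\ip{f}{x}=\sum_n f(n)x(n)$, and
$\|\cdot\|_2$ for the Euclidean norm. For $F\subset\N$, $Fx$ is the
restriction of $x$ to $F$.
\item[ii.] $E<F$ means $\max E<\min F$, and $x<y$ means
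$\supp x<\supp y$. We put $\min\emptyset=\infty$. A \emph{block
sequence on} $(I_r)$, where $I_1<I_2<\cdots$ are nonempty finite
intervals, is a sequence $\mathbf x=(x_r)$ with $\supp x_r\subset I_r$.
Zero terms are allowed. Note that $\min I_r\ge r$.
\item[iii.] If $\F$ is a family of sets, $t\F$ is the family of unions
of at most $t$ members of $\F$. These members may overlap.
\item[iv.] A basis is shrinking if and only if its bounded block
sequences are weakly null. In that case the dual is separable, and
bounded coordinatewise null sequences are weakly null. In a space with
a basis, every normalized weakly null sequence has a basic subsequence
equivalent to a block sequence. Every infinite dimensional subspace of
$c_0$ contains a copy of $c_0$. A copy of $c_0$ in a separable space is
complemented (Sobczyk). All of this is in \cite[Chapters 1 and 2]{LT}.
\end{enumerate}

\section{\textbf{The norm of the Banach space $\X$}}

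We first define the unconditional part of the norm.

\begin{Definition}
Let $\F_0$ be the family of subsets of $\N$ with at most one element.
For $l\ge1$, let $\F_l$ consist of $\emptyset$ and of all nonempty
finite sets $F$ with $\min F\ge l$ and $F\in(\min F)\F_{l-1}$. For
$x\in c_{00}$ put
\[
M_{l,t}(x)=\sup\{\|Fx\|_2:F\in t\F_l\},\qquad M_l=M_{l,1}.
\]
We also put $M_{-1}=0$.
\end{Definition}

Each $\F_l$ is closed under taking subsets, and
\begin{equation}\label{eq:M}
M_{l,t}\le\sqrt t\,M_l,\qquad
M_{l,t}(x)\le M_{l+1}(x)\ \text{ if }\min\supp x\ge\max\{t,l+1\}.
\end{equation}

\begin{Definition}
Let $n_j=2^{5^j}$, so that $n_{j+1}=n_j^5$. For $l,j\ge1$, we call
$f\in c_{00}$ an \emph{$(l,j)$-vector} if
\[
\|f\|_2\le1,\qquad \supp f\in\F_l\cap n_j^5\F_{l-1},\qquad
M_{l-1}(f)\le 1/n_j .
\]
\end{Definition}

If $f$ is an $(l,j)$-vector, $g$ is an $(l,h)$-vector and $j\ne h$,
then
\begin{equation}\label{eq:orth}
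|\ip fg|\le2^{-j-h}.
\end{equation}
Indeed, if $j<h$ then
$|\ip fg|\le\|(\supp f)g\|_2\le n_j^{5/2}/n_h\le n_h^{-1/2}\le4^{-h}$.

Let $Q$ be the countable set of finite sequences, including the empty
one, of pairs $(j,f)$ where $j\in\N$ and $f\in c_{00}$ has rational
coordinates. Fix pairwise disjoint infinite sets $\Omega_s\subset\N$,
$s\in Q$.

\begin{Definition}
Let $l\ge1$. A sequence $(j_i,f_i)_{i=1}^k\in Q$ is
\emph{$l$-special} if
\begin{enumerate}
\item $f_1<\dots<f_k$ are nonzero and $\bigcup_i\supp f_i\in\F_{l+1}$;
\item each $f_i$ is an $(l,j_i)$-vector;
\item each $j_i$ belongs to $\Omega_s$, where $s=(j_a,f_a)_{a<i}$.
\end{enumerate}
\end{Definition}

Since the sets $\Omega_s$ are disjoint, any two special sequences
$(j_i,f_i)_i$ and $(h_a,g_a)_a$ satisfy
\begin{equation}\label{eq:tree}
h_a=j_i\ \Longrightarrow\ a=i\ \text{ and }\
(h_b,g_b)=(j_b,f_b)\text{ for all }b<i.
\end{equation}
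In particular, the integers $j_i$ in a special sequence are distinct.

\begin{Definition}
Put $N_0=0$ and, for $l\ge1$,
\[
N_l(x)=\sup\Big\{\Big(\sum_i\ip{f_i}{x}^2\Big)^{1/2}:
(j_i,f_i)_i\text{ is $l$-special}\Big\}.
\]
The space $\X$ is the completion of $c_{00}$ under the norm
\[
\|x\|=\sup_{l\ge0}\frac1{l!}\max\{M_l(x),N_l(x)\}.
\]
\end{Definition}

For an $l$-special sequence, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:N}
\Big(\sum_i\ip{f_i}{x}^2\Big)^{1/2}\le\|Fx\|_2,
\qquad\text{where }F=\bigcup_i\supp f_i\in\F_{l+1}.
\end{equation}
Hence $N_l\le M_{l+1}$, and $M_0(x)\le\|x\|\le\|x\|_2$.

\begin{Lemma}\label{lem:basis}
The sequence $(e_n)$ is a normalized shrinking basis of $\X$, and
$\|Ex\|\le\sqrt3\|x\|$ for every interval $E$. If $x_1<\dots<x_k$,
then $\|\sum_r x_r\|^2\le3\sum_r\|x_r\|^2$.
\end{Lemma}

\begin{proof}
Let $(j_i,f_i)_i$ be $l$-special. At most two of the sets $\supp f_i$
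meet both $E$ and its complement, and
$|\ip{f_i}{Ex}|\le M_l(x)$ for all $i$. Thus
$N_l(Ex)^2\le N_l(x)^2+2M_l(x)^2$. Also $M_l(Ex)\le M_l(x)$. So
$\|Ex\|\le\sqrt3\|x\|$ and $(e_n)$ is a basis.

Now let $x=\sum_rx_r$. Clearly $M_l(x)^2\le\sum_rM_l(x_r)^2$. Those
$f_i$ whose support meets at most one of the sets $\supp x_r$
contribute at most $\sum_rN_l(x_r)^2$ to $\sum_i\ip{f_i}{x}^2$. For any
other $f_i$ we have $\ip{f_i}{x}^2\le\sum M_l(x_r)^2$, summed over the
$r$ with $\supp x_r\cap\supp f_i\neq\emptyset$. Each $r$ occurs for at
most two such $f_i$. This proves the last inequality. It implies that
bounded block sequences are weakly null, so the basis is shrinking.
\end{proof}

We identify elements of $\X$ with their coordinate sequences. The
seminorms $M_{l,t}$ and $N_l$ extend continuously to $\X$, where they
are given by the same formulas.

\section{\textbf{Estimating averages in $\X$}}

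This section shows that averaging raises the Schreier order of a block
sequence by one. We consider only block sequences with
$\sup_rM_m(x_r)<\infty$ for every $m$. This holds for bounded block
sequences in $\X$, and it is preserved when the terms are restricted to
arbitrary sets.

\begin{Definition}
For a block sequence $\mathbf x=(x_r)$ on $(I_r)$ put
\[
\mu_m(\mathbf x)=\sup_t\,\limsup_r M_{m,t}(x_r)\quad(m\ge0),\qquad
\mu_m(\mathbf x)=0\quad(m<0).
\]
A set $\{r_1<\dots<r_k\}$ is \emph{sparse} for $\mathbf x$ if, for each
$i<k$ and with $p=\max I_{r_i}$,
\[
M_{m,p^2}(x_{r_{i+1}})\le\mu_m(\mathbf x)+2^{-i}\qquad(0\le m\le p).
\]
\end{Definition}

By \eqref{eq:M},
\begin{equation}\label{eq:mu}
\limsup_rM_m(x_r)\le\mu_m(\mathbf x)\le\limsup_rM_{m+1}(x_r)
\le(m+1)!\,\sup_r\|x_r\|,
\end{equation}
and $\mu_m(\mathbf x)=0$ if and only if $M_m(x_r)\to0$. In particular,
$\mu_m(\mathbf x)$ is finite and nondecreasing in $m$. Once $r_i$ has
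been chosen, the sparseness condition holds for every sufficiently
large $r_{i+1}$.

\begin{Lemma}\label{lem:sparse}
Let $R=\{r_1<\dots<r_k\}$ be sparse for $\mathbf x$, and let
$v=\sum_{r\in R}x_r$. For all $m\ge0$ and $t\le r_1$,
\begin{align}
M_{m,t}(v)&\le t\sup_rM_m(x_r)+\mu_{m-1}(\mathbf x)\sqrt k+1,
\label{eq:sumM}\\
N_m(v)&\le\sup_rN_m(x_r)+\mu_m(\mathbf x)\sqrt k+1.\label{eq:sumN}
\end{align}
\end{Lemma}

\begin{proof}
Let $F=F_1\cup\dots\cup F_t$ with $F_a\in\F_m$. Call $r\in R$
exceptional if, for some $a$, it is the least element of $R$ with
$F_a\cap I_r\ne\emptyset$. There are at most $t$ exceptional indices.
Let $v'$ be the sum of the $x_r$ over the other indices in $R$.

Suppose that $r_i$ is not exceptional and $F$ meets $I_{r_i}$. Every
$F_a$ that meets $I_{r_i}$ also meets an earlier interval $I_{r_{i'}}$.
Hence $i\ge2$ and $m\ge1$, and with $p=\max I_{r_{i-1}}$ we have
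$m\le\min F_a\le p$ and $F_a\in p\F_{m-1}$. As $t\le p$, it follows
that $F\cap I_{r_i}\in p^2\F_{m-1}$. So
$\|Fx_{r_i}\|_2\le\mu_{m-1}(\mathbf x)+2^{-(i-1)}$. The supports are
disjoint, and therefore
\begin{equation}\label{eq:rest}
\|Fv'\|_2\le\mu_{m-1}(\mathbf x)\sqrt k+1 .
\end{equation}
Each exceptional term has $\|Fx_r\|_2\le\sqrt t\,M_m(x_r)$, so
$\|F(v-v')\|_2\le t\sup_rM_m(x_r)$. This proves \eqref{eq:sumM}.

For \eqref{eq:sumN}, let $F\in\F_{m+1}$ be the union of the supports of
an $m$-special sequence. Apply the above with $t=1$ and with $m+1$ in
place of $m$. There is at most one exceptional term, which we estimate
by $N_m(x_r)$. We estimate $v'$ by \eqref{eq:N} and \eqref{eq:rest}.
\end{proof}

\begin{Definition}
Suppose we are given finitely many block sequences on the same
intervals. Choose sets $R_1<R_2<\cdots$, sparse for each of the
sequences, with $\#R_j=n_j^4$ and $\min R_j\ge n_j^5$. To
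\emph{average} the sequences means to replace each of them, say
$\mathbf x$, by $\mathbf x'=(x'_j)$, where
\[
x'_j=\frac1{n_j^2}\sum_{r\in R_j}x_r .
\]
\end{Definition}

The averages are again block sequences on common intervals. They have
rational coordinates whenever the original vectors do.

\begin{Definition}
Let $l\ge0$. A sequence $(f_r)$ in $c_{00}$ is an \emph{$l$-test
sequence} if
\[
\sup_r\|f_r\|_2<\infty,\qquad\min\supp f_r\to\infty,\qquad
M_{l-1}(f_r)\to0,
\]
and there is $t$ such that $\supp f_r\in t\F_l$ for all large $r$.
\end{Definition}

For large $r$ we have $|\ip{f_r}{x}|\le\sqrt t\,\|f_r\|_2M_l(x)$. So a
test sequence is bounded in $\X^*$, and hence weak$^*$ null.

\begin{Lemma}\label{lem:av}
Let $\mathbf x$ and $\mathbf f$ be averaged together.
\begin{enumerate}
\item $\sup_j\|x_j'\|\le2\sup_r\|x_r\|$, and $\ip{f_j'}{x_j'}$ is the
arithmetic mean of the numbers $\ip{f_r}{x_r}$, $r\in R_j$.
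\item $\mu_m(\mathbf x')\le\mu_{m-1}(\mathbf x)$ for every $m$.
\item If $\mathbf f$ is an $l$-test sequence with $\|f_r\|_2\le1$ for
all $r$, then $\|f_j'\|_2\le1$ for all $j$, and $f_j'$ is an
$(l+1,j)$-vector for all large $j$. In particular, $\mathbf f'$ is an
$(l+1)$-test sequence.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:basis} and the disjointness of the
intervals. For (2), divide \eqref{eq:sumM} by $\sqrt k=n_j^2$ and let
$j\to\infty$.

In (3), the bound on $\|f_j'\|_2$ is clear. Since
$\mu_{l-1}(\mathbf f)=0$, \eqref{eq:sumM} gives
$M_l(f_j')\le2/n_j^2\le1/n_j$. For large $j$ the support of $f_j'$ lies
in $tn_j^4\F_l\subset n_j^5\F_l$, and its minimum is at least
$n_j^5\ge l+1$. So it also lies in $\F_{l+1}$.
\end{proof}

\section{\textbf{The main estimate}}

The next proposition is the only place where the coding is used.

\begin{Proposition}\label{prop:main}
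Let $W$ be a subspace of $\X$ and $T:W\to\X$ a bounded operator. Let
$(w_r)$ be a weakly null sequence in $W$ with $M_{l-1}(w_r)\to0$, and
let $(f_r)$ be an $l$-test sequence. If $\ip{f_r}{w_r}\to0$, then
$\ip{f_r}{Tw_r}\to0$.
\end{Proposition}

\begin{proof}
Suppose not. Pass to a subsequence, rescale, and perturb each $f_r$
slightly within its support. We may then assume that $f_r$ has rational
coordinates and that, for some $\delta>0$ and all $r$,
\[
\|f_r\|_2\le1,\qquad\|w_r\|\le\frac1{2(l+1)!},\qquad
\ip{f_r}{Tw_r}\ge\delta .
\]
Both $(w_r)$ and $(Tw_r)$ are weakly null. So, after passing to a
further subsequence, there are successive intervals
$I_r\supset\supp f_r$ such that $x_r=I_rw_r$ and $y_r=I_rTw_r$ are
within $2^{-r}$ of $w_r$ and $Tw_r$, respectively. For all finitely
supported $(a_r)$ with $|a_r|\le1$ we get
\begin{equation}\label{eq:dom}
\Big\|\sum_ra_ry_r\Big\|\le
\|T\|\Big(\Big\|\sum_ra_rx_r\Big\|+1\Big)+1 .
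\end{equation}
Moreover $\ip{f_r}{x_r}\to0$, $\ip{f_r}{y_r}\ge\delta$ and
$\|x_r\|\le1/(l+1)!$. By the hypothesis on $(w_r)$ and \eqref{eq:mu},
\begin{equation}\label{eq:profile}
\mu_m(\mathbf x)=0\quad(m<l),\qquad
\mu_m(\mathbf x)\le\frac{(m+1)!}{(l+1)!}\quad(m\ge l).
\end{equation}
Fix $\eta>0$. We shall prove that $\delta\le2\eta\|T\|$, which is a
contradiction for small $\eta$.

\smallskip
\noindent\textbf{Step 1. Splitting off the mass of order $l$.}
Put $\mu=\mu_l(\mathbf x)$. Choose $t$ and pass to a subsequence so
that $M_{l,t}(x_r)^2\ge\mu^2-\eta^2$ and $|\ip{f_r}{x_r}|\le\eta$ for
all $r$. Let $G_r\subset I_r$ be the union of $\supp f_r$ and a set in
$t\F_l$ on which $M_{l,t}(x_r)$ is attained. After discarding finitely
many terms, there is a fixed $t'$ with $G_r\in t'\F_l$ and
$\min I_r\ge\max\{t',l+1\}$ for all $r$. Write
\[
x_r=u_r+z_r,\qquad u_r=G_rx_r .
\]
Then $\|u_r\|_2\le M_{l+1}(x_r)\le1$, the sequence $\mathbf u$ is an
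$l$-test sequence, and $\ip{f_r}{u_r}=\ip{f_r}{x_r}$. For every $q$,
\[
M_{l,q}(z_r)^2+\|u_r\|_2^2\le M_{l,q+t'}(x_r)^2 .
\]
Since $\|u_r\|_2^2\ge\mu^2-\eta^2$, this gives
$\mu_l(\mathbf z)\le\eta$.

\smallskip
\noindent\textbf{Step 2. Raising the order.}
Choose $L>l$ with $(l+2)/(L+1)\le\eta$. Average the five sequences
$\mathbf x,\mathbf y,\mathbf f,\mathbf u,\mathbf z$ together $L-l$
times, and keep the same names for the results. Inequality
\eqref{eq:dom} and the identity $x_j=u_j+z_j$ remain valid. By Lemma
\ref{lem:av}, $\mathbf x$ is bounded in $\X$, both $f_j$ and $u_j$ are
$(L,j)$-vectors for all large $j$, and
\[
\ip{f_j}{y_j}\ge\delta,\qquad|\ip{f_j}{u_j}|\le\eta,\qquad
\mu_L(\mathbf z)\le\eta .
\]
By the same lemma and \eqref{eq:profile}, $\mu_m(\mathbf x)=0$ for
$m<L$. For $m=L+d$ with $d\ge1$ we get
\begin{equation}\label{eq:high}
\frac{\mu_m(\mathbf x)}{m!}\le\frac{(l+d+1)!}{(l+1)!\,(L+d)!}
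=\frac1{L!}\prod_{i=1}^d\frac{l+1+i}{L+i}\le\frac\eta{L!}.
\end{equation}

\smallskip
\noindent\textbf{Step 3. A special sequence.}
Given $k$, choose $j_1<\dots<j_k$ one at a time, with
$j_i\in\Omega_s$ for $s=(j_a,f_{j_a})_{a<i}$. The sets $\Omega_s$ are
infinite, so we can take each $j_i$ as large as we wish. We arrange
that $j_1\ge\max\{k,L+1\}$, that $f_{j_i}$ and $u_{j_i}$ are
$(L,j_i)$-vectors, and that $J=\{j_1,\dots,j_k\}$ is sparse for
$\mathbf x$ and $\mathbf z$. Then $(j_i,f_{j_i})_{i=1}^k$ is
$L$-special. Let $x,y,u,z$ be the sums of the corresponding sequences
over $J$. We have
\begin{equation}\label{eq:low}
\|y\|\ge\frac{N_L(y)}{L!}\ge\frac{\delta\sqrt k}{L!}.
\end{equation}

We now bound $\|x\|$. Below, $C$ denotes constants independent of $k$
and $m$. Apply Lemma \ref{lem:sparse} with $t=1$. Since
$\mu_m(\mathbf x)$ is nondecreasing in $m$, vanishes for $m<L$ and
satisfies \eqref{eq:high} for $m>L$, we obtain
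\[
\frac{M_m(x)}{m!}\le C+\frac{\eta\sqrt k}{L!}\quad\text{for all }m,
\qquad
\frac{N_m(x)}{m!}\le C+\frac{\eta\sqrt k}{L!}\quad\text{for }m\ne L .
\]
It remains to estimate $N_L(x)\le N_L(z)+N_L(u)$. As
$\sup_jN_L(z_j)\le\sup_jM_{L+1}(z_j)<\infty$, \eqref{eq:sumN} gives
$N_L(z)\le C+\eta\sqrt k$.

For $N_L(u)$, let $(h_a,g_a)_a$ be $L$-special and expand
$\ip{g_a}{u}=\sum_i\ip{g_a}{u_{j_i}}$. By \eqref{eq:orth}, the absolute
values of all terms with $h_a\ne j_i$, over all $a$ and $i$, add up to
at most $1$. By \eqref{eq:tree}, the other terms have $a=i$, and in all
of them except the last one $g_i=f_{j_i}$. So the last one has absolute
value at most $1$, and the others have absolute value at most $\eta$.
Hence $N_L(u)\le2+\eta\sqrt k$.

Altogether $\|x\|\le C+2\eta\sqrt k/L!$. Insert this and
\eqref{eq:low} into \eqref{eq:dom}, divide by $\sqrt k$, and let
$k\to\infty$. The result is $\delta\le2\eta\|T\|$.
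\end{proof}

Applying the proposition to a sum of two sequences lets us pass
information from one of them to the other.

\begin{Corollary}\label{cor:two}
Let $T:W\to\X$ be as above. Let $(y_r)$ and $(z_r)$ be weakly null
sequences in $W$ along which $M_{l-1}$ tends to zero. Suppose that some
$l$-test sequence $(g_r)$ satisfies $\ip{g_r}{z_r}=1$ and
$\ip{g_r}{Tz_r}\to0$. Then $\ip{f_r}{Ty_r}\to0$ for every $l$-test
sequence $(f_r)$.
\end{Corollary}

\begin{proof}
The sequence $(z_r)$ is weakly null and $(g_r)$ is weak$^*$ null.
Replacing $(z_r,g_r)$ by a subsequence, we may therefore assume that
$\ip{f_r}{z_r}$, $\ip{f_r}{Tz_r}$, $\ip{g_r}{y_r}$ and
$\ip{g_r}{Ty_r}$ all tend to zero. Put $w_r=y_r+z_r$ and
$h_r=f_r-\ip{f_r}{y_r}g_r$. Then $(h_r)$ is an $l$-test sequence and
$\ip{h_r}{w_r}\to0$. By Proposition \ref{prop:main},
$\ip{h_r}{Tw_r}\to0$. Finally,
$\ip{h_r}{Tw_r}-\ip{f_r}{Ty_r}\to0$.
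\end{proof}

\section{\textbf{Properties of $\X$}}

We now prove Proposition B and deduce Theorem A.

\begin{Definition}
A weakly null sequence $(y_r)$ in $\X$ has \emph{level} $l$ if
$M_{l-1}(y_r)\to0$ and $\inf_rM_l(y_r)>0$.
\end{Definition}

A large subspace contains a sequence of some level: take the least $l$
for which $M_l$ fails to tend to zero along one of its weakly null
sequences, and pass to a subsequence. The basis $(e_n)$ and all its
subsequences have level $0$.

\begin{Lemma}\label{lem:level}
Let $(y_r)$ be a sequence of level $l$ in a subspace $Y$.
\begin{enumerate}
\item There is an $l$-test sequence $(f_r)$ with $\ip{f_r}{y_r}=1$ and
$\supp f_r\subset\supp y_r$.
\item $Y$ contains a sequence of level $L$ for every $L\ge l$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $(y_r)$ is coordinatewise null, there are $F_r\in\F_l$ with
$\min F_r\to\infty$ and $\inf_r\|F_ry_r\|_2>0$. Take
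$f_r=F_ry_r/\|F_ry_r\|_2^2$.

(2) It suffices to treat $L=l+1$. Rescale the sequence from (1) so that
$\|f_r\|_2\le1$ and $\ip{f_r}{y_r}=\delta>0$. After passing to a
subsequence, there are successive intervals $I_r\supset\supp f_r$ such
that $x_r=I_ry_r$ is within $2^{-r}$ of $y_r$. Average $\mathbf x$ and
$\mathbf f$ together. By Lemma \ref{lem:av}, $\mathbf x'$ is a bounded
block sequence, $M_l(x_j')\to0$, and
$M_{l+1}(x_j')\ge\ip{f_j'}{x_j'}=\delta$ for large $j$. The distance
from $x_j'$ to $Y$ tends to zero, so $Y$ contains a sequence of level
$l+1$.
\end{proof}

\begin{proof}[Proof of Proposition B]
(1) Let $Y$ be small and put $p_l=\max\{M_l,N_l\}/l!$. As
$N_l\le M_{l+1}$, the seminorm $p_l$ tends to zero along weakly null
sequences in $Y$. Hence the unit sphere of $Y$ is totally bounded for
$p_l$. Indeed, a $p_l$-separated sequence in the sphere would have a
coordinatewise convergent subsequence, and the successive differences
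of that subsequence would be weakly null.

Let $D_l$ be a finite $\frac14$-net of the sphere for $p_l$. For
$d\in D_l$ choose, by the Hahn--Banach theorem, a functional
$\varphi_{l,d}$ on $\X$ with $|\varphi_{l,d}|\le p_l$ and
$\varphi_{l,d}(d)=p_l(d)$. These functionals have norm at most one, and
$\varphi_{l,d}(e_n)=0$ when $l>n$. Thus $y\mapsto(\varphi_{l,d}(y))_{l,d}$
is a contraction into $c_0$. If $y\in Y$ has norm one, then for each
$l$ some $d\in D_l$ satisfies $\varphi_{l,d}(y)\ge p_l(y)-\frac12$.
Since $\sup_lp_l(y)=1$, the map is an isomorphism on $Y$.

(2) Let $Y$ be infinite dimensional. We may assume that it is large. By
Lemma \ref{lem:level}(2), for each $i$ it contains a normalized
sequence of some level greater than $i$. By \eqref{eq:M}, the seminorms
$M_0,\dots,M_i$ all tend to zero along this sequence. So we can pick
$y_i\in Y$ with $\|y_i\|=1$ and $M_m(y_i)\le2^{-i}$ for $m\le i$. The
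sequence $(y_i)$ is weakly null, and after passing to a subsequence it
is basic. The coefficients, with respect to $(y_i)$, of a weakly null
sequence in its closed span are uniformly bounded and tend to zero
pointwise. Since $\sum_iM_m(y_i)<\infty$ for each $m$, this span is
small.

(3) Suppose that $Y$ and $Z$ are large and their unit spheres are at
positive distance. Then $W=Y\oplus Z$ is closed, and the projection
$T:W\to Y$ with kernel $Z$ is bounded. By Lemma \ref{lem:level}, there
are sequences $(y_r)$ in $Y$ and $(z_r)$ in $Z$ of the same level $l$,
and $l$-test sequences $(f_r)$ and $(g_r)$ with
$\ip{f_r}{y_r}=\ip{g_r}{z_r}=1$. Now $Tz_r=0$ and $Ty_r=y_r$, which
contradicts Corollary \ref{cor:two}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (ii) follows from Lemma \ref{lem:basis}. By parts (1) and (2) of
Proposition B, every infinite dimensional subspace of $\X$ contains a
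copy of an infinite dimensional subspace of $c_0$, and hence a copy of
$c_0$.

If $\X$ embedded into a space with an unconditional basis, the
normalized weakly null sequence $(e_n)$ would have an unconditional
subsequence. Its odd terms and its even terms would span two large
subspaces with unit spheres at positive distance, contrary to
Proposition B(3). This proves (i). In particular $\X$ does not embed
into $c_0$, so no subspace has both types.

Let $\X=Y\oplus Z$. By Proposition B(3), one of the summands, say $Z$,
is small, and so it embeds into $c_0$. Then $Y$ is infinite
dimensional, because $\X$ does not embed into $c_0$. By (i) and
Sobczyk's theorem, $Y$ contains a complemented copy of $c_0$, so
$Y\cong Y\oplus c_0$. Therefore $\X=Y\oplus Z$ embeds into $Y$, and it
is isomorphic to $Y$ if $Z\cong c_0$. Finally, an isomorphism
$\X\cong\X\oplus\X$ would give a decomposition with no summand of
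type II. This proves (iii) and (iv).
\end{proof}

\section{\textbf{The space $\mathfrak L(\X)$}}

In this section we describe the bounded operators on $\X$. The scalar
is read off from the basis, and Corollary \ref{cor:two} carries it to
all other sequences.

\begin{proof}[Proof of Theorem C]
Let $\lambda$ be a cluster point of the bounded sequence
$(\ip{e_n}{Te_n})_n$, and put $S=T-\lambda\,\mathrm{Id}$. The entries
$\ip{e_n}{Se_{n'}}$ tend to zero when one index is fixed and the other
tends to infinity. So there is an infinite set $E\subset\N$ with
\[
\sum_{n,n'\in E}|\ip{e_n}{Se_{n'}}|<\infty .
\]
Fix $l$. By Lemma \ref{lem:level}, the closed span of $(e_n)_{n\in E}$
contains a sequence $(z_r)$ of level $l$, and there is an $l$-test
sequence $(g_r)$ supported in $E$ with $\ip{g_r}{z_r}=1$. The
coordinates of $g_r$ and $z_r$ are uniformly bounded and
$\min\supp g_r\to\infty$, so $\ip{g_r}{Sz_r}\to0$. Corollary
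\ref{cor:two} now gives
\begin{equation}\label{eq:S}
\ip{f_r}{Sy_r}\to0
\end{equation}
for every $l$, every $l$-test sequence $(f_r)$, and every weakly null
sequence $(y_r)$ in $\X$ with $M_{l-1}(y_r)\to0$.

Let $S$ be an isomorphism on a subspace $Y$. By Proposition B(1), it
suffices to show that $Y$ is small. Suppose it is not, and let $l$ be
least such that $M_l(y_r)+M_l(Sy_r)\not\to0$ for some weakly null
sequence $(y_r)$ in $Y$. Then $M_{l-1}(y_r)\to0$ and
$M_{l-1}(Sy_r)\to0$. After passing to a subsequence, $(y_r)$ or
$(Sy_r)$ has level $l$. The second possibility is excluded by
\eqref{eq:S} and Lemma \ref{lem:level}(1). So $(y_r)$ has level $l$,
and there is an $l$-test sequence $(f_r)$ with $\ip{f_r}{y_r}=1$. By
\eqref{eq:S}, Proposition \ref{prop:main} applies to the operator
$(S|_Y)^{-1}:S(Y)\to\X$ and the sequence $w_r=Sy_r$. It yields
$\ip{f_r}{y_r}\to0$, a contradiction.
\end{proof}

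\end{document}
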